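\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{^{\rm t}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\low}{\overleftarrow}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Markov modulated fluid network process:\\ Tail decay rates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a stable Markov modulated fluid network with $d$ stations and arbitrary routing. For every $d$, we determine the tail decay rate of the stationary buffer content in every direction, and the interior of the domain of its moment generating function. The decay rate is the minimum of explicit finite-dimensional convex programs, indexed by finite sequences of faces, and this minimum is always attained. Sequences of length six suffice for $d=3$, and we give an explicit bound on the length for general $d$ under a nondegeneracy condition. From $d=4$ on, there is no bound in terms of $d$ alone. A three-station example disproves Miyazawa's conjecture that the domain is given by a fixed point equation for $(d-1)$-dimensional sets.

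\bigskip
\noindent{\bf Keywords}: Fluid network, Markov modulation, tail decay rate, convergence domain, large deviations, optimal path, fixed point equation.
\end{abstract}

\section{Introduction}

A Markov modulated fluid network, MMFN for short, consists of $d$ buffers which pass fixed fractions of their output to each other, and whose input and release rates are driven by a finite Markov chain. Its buffer content is a reflecting process on the nonnegative orthant. We ask how fast the tail of the stationary content $Z$ decays. For two-dimensional reflecting processes this question has explicit answers (see, e.g., \cite{ADH,DM}). For $d\ge3$, a large deviation may travel over many faces, and much less is known.

Miyazawa \cite{Miya} approached the problem through the domain $\D$ of the moment generating function of $Z$. He introduced a fixed point equation for $(d-1)$-dimensional sets, built a set $D^{(\max)}$ from its solution, and bounded the tail from above in terms of this set. He also gave lower bounds in some directions. The decay rates were identified for $d=2$, and $D^{(\max)}=\D$ was conjectured for $d\ge3$. Earlier conjectures for a semimartingale reflecting Brownian motion (SRBM) are in \cite{MK}.

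Another line of work uses sample path large deviations. Majewski \cite{Maj98} expressed the stationary decay rates of reflected processes by a variational problem over paths, and in \cite{Maj04} he approximated such problems by sequences of finite-dimensional ones. Dupuis and Ramanan \cite{DR} gave a time-reversed form for an SRBM. These representations do not say whether finitely many linear pieces give the exact value. This is a real issue, since Liang and Hasenbein \cite{LH} found a three-dimensional SRBM for which an infinite spiral is optimal. Optimal paths are known for Jackson networks \cite{Igna,Puh19}. For generalized Jackson networks, Puhalskii \cite{Puh26} recently observed that they are linear in each face, and found a conservation law for their momenta with two and three stations. He conjectures that this law holds in general and that $d$ segments always suffice.

This paper has three messages. First, for every stable MMFN and every direction, the decay rate is the value of a finite-dimensional convex program attached to a finite sequence of faces, which we call a word. This also identifies the interior of $\D$. Secondly, the length of the word is at most $6$ for $d=3$, and has an explicit bound for every $d$ under a nondegeneracy condition, but it is unbounded already for one network with $d=4$. Thirdly, the conjecture of \cite{Miya} is false for $d=3$.

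The large deviation principle that we use is not new in substance, and we prove it only for completeness. The main new step is the finiteness of optimal paths. We show that the variation of the momentum over any time interval is controlled by its increment over that interval. An induction on the number of stations then limits the changes of velocity. This induction resembles the proof that a billiard in a polyhedral angle has boundedly many reflections \cite{Sinai}.

The rest of the paper has seven sections. Section~\ref{sec:model} introduces the model and the geometric objects, and Section~\ref{sec:main} states the results. Section~\ref{sec:paths} reduces the problem to one about paths. The positive results are proved in Section~\ref{sec:extremal} and the negative ones in Section~\ref{sec:examples}. The remaining lemmas are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concluding} contains some final remarks.

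\section{Markov modulated fluid network}\label{sec:model}

\subsection{Modeling assumptions and dynamics}

Let $\K=\{1,\dots,d\}$, $d\ge2$, be the set of stations. The background process $J(\cdot)$ is a Markov chain on $\{1,\dots,m\}$ with rate matrix $Q=(q_{ij})$. In state $j$, the exogenous input rates and the potential release rates form vectors $\lambda(j),\mu(j)\in\R_+^d$. The routing matrix $P=(p_{k\ell})$ is substochastic. Put
\[
R=\Id-P\tr,\qquad v(j)=\lambda(j)-R\mu(j),\qquad V(t)=\int_0^t v(J(s))\,ds .
\]
The buffer content is defined by
\begin{equation}\label{eq:Z}
Z(t)=Z(0)+V(t)+RY(t)\ge0,
\end{equation}
where $Y_k$ is nondecreasing, starts from $0$, and increases only when $Z_k=0$. Vector inequalities are entrywise, $|\cdot|$ is the Euclidean norm, $e_k$ is the $k$-th unit vector, and $\one=\sum_ke_k$. We always assume the following.
\begin{itemize}
\item[(2a)] $Q$ is irreducible, with stationary distribution $\pi$, and $P^n\to0$.
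\item[(2b)] $R^{-1}\bar v<0$, where $\bar v=\sum_j\pi(j)v(j)$.
\end{itemize}
Then $(Z(\cdot),J(\cdot))$ has a stationary distribution \cite{KW,Miya}. We fix any one, write $Z$ for the content under it, and let
\[
\D=\{\theta\in\R^d;\ \E e^{\br{\theta,Z}}<\infty\},
\]
with interior $\D^{\rm o}$. We denote by $\rho$ the sum of all entries of the nonnegative matrix $R^{-1}$.

We use the following facts on the Skorohod map (see \cite{HR} and Theorem 7.2 of \cite{CY}). For an initial point $z(0)\ge0$ and a continuous input $\xi$ with $\xi(0)=0$, in place of $Z(0)$ and $V$, the problem \eqref{eq:Z} has a unique solution $(z,y)$. It is Lipschitz in $(z(0),\xi)$ for the uniform norm, with a constant independent of the time horizon. Moreover, $y$ is the least nonnegative nondecreasing function for which $z(0)+\xi+Ry\ge0$.

\subsection{Geometric objects}

Let $\gamma(\theta)$ be the Perron--Frobenius eigenvalue of $Q+{\rm diag}(\br{\theta,v(j)})$. It is convex and analytic, $\gamma(0)=0$, $\nabla\gamma(0)=\bar v$, and
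\begin{equation}\label{eq:PF}
\max_j\big(\br{\theta,v(j)}+q_{jj}\big)\le\gamma(\theta)\le\max_j\br{\theta,v(j)} .
\end{equation}
As in \cite{Miya}, put $\gamma_k(\theta)=\br{\theta,Re_k}=\theta_k-(P\theta)_k$ and, for $A\subset\K$,
\[
\Gamma^-=\{\theta;\ \gamma(\theta)<0\},\qquad \Gamma^-_A=\{\theta\in\Gamma^-;\ \gamma_k(\theta)<0,\ \forall k\in A\}.
\]
We also need
\[
\Gamma=\{\theta;\ \gamma(\theta)\le0\},\qquad \sigma(u)=\sup_{\theta\in\Gamma}\br{\theta,u},\qquad L(u)=\sup_{\theta\in\R^d}\big(\br{\theta,u}-\gamma(\theta)\big).
\]
By \eqref{eq:PF}, $\Gamma$ is bounded if and only if the origin is interior to the convex hull of the $v(j)$. Also, $\sigma(v(j))\le|q_{jj}|$, and $\sigma=\infty$ outside the convex cone generated by the $v(j)$.

A \emph{word} of length $|w|=n\ge1$ is a sequence $w=(A_1,\dots,A_n)$ of proper, possibly empty, subsets of $\K$. Let $D_w$ be the set of all $\theta\in\R^d$ for which there are $\theta^1,\dots,\theta^n$ such that, with $\theta^{n+1}=\theta$,
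\begin{equation}\label{eq:Dw}
\theta^i\in\Gamma^-_{A_i},\qquad \theta^{i+1}_k<\theta^i_k\quad(k\notin A_i),\qquad i=1,\dots,n.
\end{equation}
These are convex constraints on finitely many variables. Define
\[
I_w(z)=\sup_{\theta\in D_w}\br{\theta,z},\qquad z\in\R^d .
\]

For $A\subset\K$, let $\Pi_A\theta$ be the unique vector which agrees with $\theta$ off $A$ and satisfies $\gamma_k(\Pi_A\theta)=0$ for $k\in A$. The matrix $\Pi_A$ is substochastic, since its $(k,\ell)$ entry is the probability that the routing chain started from $k$ is first outside $A$ at $\ell$. Call $c$ \emph{superharmonic} if $\gamma_k(c)\ge0$ for all $k$. An example is $c=\one$. For such $c$, the maximum principle gives
\begin{equation}\label{eq:super}
0\le\Pi_Ac\le c,\qquad\text{and hence $\Pi_Ac$ is superharmonic.}
\end{equation}
The next lemma is proved in Section~\ref{sec:pf-geom}.

\begin{lemma}\label{lem:geom}
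(a) There are $\delta,\varepsilon>0$ such that
\begin{equation}\label{eq:drift}
L(u)\ge\delta\br{\Pi_A\one,u}+\varepsilon(1+|u|),\qquad u\in\R^d,\ A\ne\K .
\end{equation}
(b) Each $D_w$ is an open convex set containing the origin.\\
(c) If the $v(j)$ do not lie in one affine hyperplane, in particular if $\Gamma$ is bounded, then the Hessian $\nabla^2\gamma$ is positive definite everywhere.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Decay rates and the domain}

Our first theorem needs no assumption beyond (2a) and (2b). Decay rates may be infinite, and $\min\emptyset=\infty$.

\begin{theorem}\label{thr:main}
(a) If $f:\R^d\to\R$ is Lipschitz and positively homogeneous, then
\begin{equation}\label{eq:main-f}
\lim_{x\to\infty}\frac1x\log\Prob(f(Z)>x)=-\min_w\,\min\{I_w(z);\ f(z)\ge1\}.
\end{equation}
(b) For every $c\in\R^d$,
\begin{equation}\label{eq:main-c}
\lim_{x\to\infty}\frac1x\log\Prob(\br{c,Z}>x)=-\min_w\,\sup\{\alpha\ge0;\ \alpha c\in D_w\}.
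\end{equation}
(c) $\D^{\rm o}=\bigcap_wD_w$.

\noindent Here $w$ runs over all words, and the minima over $w$ are attained.
\end{theorem}

Part (a) covers joint tails, through $f(z)=\min_kz_k/c_k$ with $c>0$. In some directions, which include that of the total content, there is a closed form.

\begin{corollary}\label{cor:super}
If $c$ is superharmonic, then the limit in \eqref{eq:main-c} equals
\[
-\min_{A\ne\K}\,\sup\{\alpha\ge0;\ \gamma(\alpha\Pi_Ac)\le0\}.
\]
\end{corollary}

\subsection{The length of the words}

When $\Gamma$ is bounded, let $\kappa<\infty$ be the largest eigenvalue of $\nabla^2\gamma$ over $\Gamma$ divided by the smallest one over $\Gamma$.

\begin{theorem}\label{thr:length}
Assume one of the following.
\begin{itemize}
\item[(3a)] $d=2$ and $N=2$, or $d=3$ and $N=6$.
\item[(3b)] $d$ is arbitrary, $\Gamma$ is bounded, and $N=(33d^2\rho\kappa)^d$.
\end{itemize}
Then all parts of Theorem~\ref{thr:main} hold with $w$ restricted to $|w|\le N$. Furthermore, $Z/x$ satisfies the large deviation principle as $x\to\infty$, with speed $x$ and good rate function $\min_{|w|\le N}I_w$.
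\end{theorem}

One would like to have a bound depending only on $d$ in all dimensions. The next theorem shows that this is impossible, and that the boundedness in (3b) cannot be dropped.

\begin{theorem}\label{thr:spiral}
(a) There is a stable MMFN with $d=4$ such that $\D^{\rm o}\ne\bigcap_{|w|\le n}D_w$ for every $n$.\\
(b) There is a routing matrix with $d=5$ which has the following property. For every $n$, there are a stable MMFN with this routing and a direction $c\ge0$ for which no word of length at most $n$ attains the minimum in \eqref{eq:main-c}.
\end{theorem}

Adding isolated stations which are always empty extends (a) to every $d\ge4$.

\subsection{The fixed point equation}

For a set $C$, let $\low C=\{\theta;\ \theta<\theta'\text{ for some }\theta'\in C\}$, and let $\theta_{-k}$ be $\theta$ without its $k$-th entry. The equation of \cite[Section 3.2]{Miya} is
\begin{equation}\label{eq:fixed1}
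D_k=\bigcup_{A\ni k}\big\{\theta_{-k};\ \theta\in\low{\Gamma^-_A},\ \theta_{-\ell}\in\low{D_\ell},\ \forall\ell\notin A\big\},\qquad k\in\K .
\end{equation}
A solution defines the set
\begin{equation}\label{eq:Dsol}
D=\{\theta\in\low{\Gamma^-};\ \theta_{-k}\in D_k,\ \forall k\in\K\},
\end{equation}
and the conjecture is that $D=\D$ for the maximal solution. The stationary inequality behind \eqref{eq:fixed1}, Lemma 4.2(b) of \cite{Miya}, requires $\theta\in\Gamma^-_A$ rather than $\theta\in\low{\Gamma^-_A}$. So we also consider the version which matches that lemma:
\begin{equation}\label{eq:fixed2}
D_k=\low{E_k},\qquad E_k=\bigcup_{A\ni k}\big\{\theta_{-k};\ \theta\in\Gamma^-_A,\ \theta_{-\ell}\in\low{D_\ell},\ \forall\ell\notin A\big\},\qquad k\in\K.
\end{equation}
The conjecture fails for both versions, whichever solution is chosen.

\begin{theorem}\label{thr:counter}
Let $d=3$, $m=2$, $q_{12}=q_{21}=1$, and let $p_{13}=p_{23}=1$ be the only nonzero entries of $P$. Let $\lambda(1)=(3,0,0)$, $\lambda(2)=(0,3,0)$ and $\mu(1)=\mu(2)=(2,2,\frac72)$. This network is stable, and
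\[
\lim_{x\to\infty}\frac1x\log\Prob(Z_3>x)=-\Big(3-\frac43\sqrt2\Big)=-1.114\ldots
\]
If $D$ comes from a solution of \eqref{eq:fixed2} and $D\subset\overline\D$, then $D\subset\{\theta;\ \theta_3\le1\}$. If $D\ne\emptyset$ comes from a solution of \eqref{eq:fixed1}, then $D\not\subset\overline\D$. Thus $\overline D\ne\overline\D$ for every solution of either equation.
\end{theorem}

\section{Paths and large deviations}\label{sec:paths}

For $u\in\R^d$, the set $\{y\ge0;\ u+Ry\ge0\}$ has a least element $y(u)$. It is the only element with $y_k(u+Ry)_k=0$ for all $k$ (see Section 3.11 of \cite{CPS}). Put $\Phi(u)=u+Ry(u)$.

For $z\ge0$, the function $t\mapsto y(z+tu)$ is convex by minimality. It is nonnegative and vanishes at $0$, so it is nondecreasing for $t\ge0$. Hence $\Phi(z+tu)$ solves the Skorohod problem with initial point $z$ and input $tu$. In particular, $\Phi$ is Lipschitz. It is also positively homogeneous. If $A=\{k;\ \Phi_k(u)=0\}$, then $\br{\theta,\Phi(u)}=\br{\Pi_A\theta,\Phi(u)}=\br{\Pi_A\theta,u}$ for all $\theta$, that is,
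\begin{equation}\label{eq:Phi}
\Phi(u)=\Pi_A\tr u .
\end{equation}

A \emph{path} with \emph{steps} $u^1,\dots,u^n\in\R^d$ is the sequence
\[
z^0=0,\qquad z^i=\Phi(z^{i-1}+u^i)=z^{i-1}+u^i+Ry^i,\qquad i=1,\dots,n.
\]
Its \emph{cost} is $\sum_i\sigma(u^i)$. It has \emph{type} $(A_1,\dots,A_n)$ if $z^i_k=0$ for $k\in A_i$ and $y^i_k=0$ for $k\notin A_i$. It is \emph{reduced} if $u^i\ne0$ and $z^i\ne0$ for all $i\ge1$. A path with $z^n\neq0$ can be reduced by deleting steps, which keeps the end point and does not increase the cost. For a reduced path we take $A_i=\{k;\ z^i_k=0\}$, so that its type is a word. With this choice, \eqref{eq:super} and \eqref{eq:Phi} give
\begin{equation}\label{eq:step}
\br{c,z^i-z^{i-1}}\le\br{\Pi_{A_i}c,u^i}\qquad\text{for superharmonic }c.
\end{equation}

Clearly $\sigma(u)\le tL(u/t)$ for $t>0$. Since $\Gamma^-\ne\emptyset$, Lagrange duality shows that equality holds for some $t>0$ if $u\ne0$ and $\sigma(u)<\infty$. We call such a $t$ a \emph{duration} of $u$. By \eqref{eq:drift} and \eqref{eq:step} with $c=\one$, a reduced path of finite cost with durations $t_i$ satisfies
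\begin{equation}\label{eq:coercive}
\sum_i\sigma(u^i)\ge\delta\|z^n\|_1+\varepsilon\sum_i(t_i+|u^i|).
\end{equation}

Let $I_*(z)$ be the infimum of the costs of the paths ending at $z$, and let $I$ be the lower semicontinuous envelope of $I_*$. Both are positively homogeneous and at least $\delta\|z\|_1$. The following lemmas are proved in Sections~\ref{sec:pf-dual} and~\ref{sec:pf-ldp}. The second is a version of the principle in \cite{Maj98}.

\begin{lemma}\label{lem:dual}
$I_w(z)$ is the least cost of a path of type $w$ ending at $z$, and it is infinite if there is no such path. Hence $I_*=\inf_wI_w$.
\end{lemma}

\begin{lemma}\label{lem:ldp}
$Z/x$ satisfies the large deviation principle with speed $x$ and good rate function $I$.
\end{lemma}

For $f$ as in Theorem~\ref{thr:main}, put $\alpha_f=\inf\{I_*(z);\ f(z)\ge1\}$. By homogeneity, the infima of $I$ and of $I_*$ over $\{f>1\}$ and over $\{f\ge1\}$ all equal $\alpha_f$. Therefore
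\begin{equation}\label{eq:alpha}
\lim_{x\to\infty}\frac1x\log\Prob(f(Z)>x)=-\alpha_f .
\end{equation}
We write $\alpha_c$ when $f=\br{c,\cdot}$. A path is \emph{optimal} if its cost is $\alpha_f<\infty$ and $f=1$ at its end point. Our task is to show that an optimal path exists and to bound its number of steps.

\section{Extremals and the proofs of Theorems \ref{thr:main} and \ref{thr:length}}\label{sec:extremal}

\subsection{Extremals}

Let $\theta:[0,T)\to\R^d$ be bounded and right-continuous, with $0<T<\infty$. Put $\xi(t)=\int_0^t\nabla\gamma(\theta(s))\,ds$, and let $(z,y)$ solve the Skorohod problem with $z(0)=0$ and input $\xi$. Both $z$ and $y$ are Lipschitz. We call $\theta(\cdot)$ an \emph{extremal} if the following conditions hold.
\begin{itemize}
\item[(5a)] $\gamma(\theta(t))=0$ for all $t$.
\item[(5b)] $\theta_k$ is constant on each open interval on which $z_k>0$.
\item[(5c)] $\gamma_k(\theta(t))\,\dot y_k(t)=0$ for almost all $t$ and all $k$.
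\item[(5d)] $\Var_{[s,t]}\theta\le2\rho\,\|\theta(t)-\theta(s)\|_\infty$ for $s<t$, where the variation is taken in $\|\cdot\|_1$.
\end{itemize}
The first three are conditions of Pontryagin type, and (5b) corresponds to the conservation law of \cite{Puh26}. Condition (5d) comes from the nonnegativity of $P$. The next lemma is proved in Section~\ref{sec:pf-ext}.

\begin{lemma}\label{lem:exist}
If $\alpha_f<\infty$, then there is an extremal with $f(z(T))=1$ and $\int_0^T\sigma(\dot\xi)\,dt=\alpha_f$. It satisfies $\|\theta(t)\|_\infty\le\alpha_f\ell_f$, where $\ell_f$ is the Lipschitz constant of $f$ for $\|\cdot\|_1$.
\end{lemma}

\begin{lemma}\label{lem:finite}
For every extremal, $\xi$ consists of finitely many linear pieces. If the eigenvalues of $\nabla^2\gamma$ lie in $[\beta,\kappa\beta]$, $\beta>0$, on a convex set containing all $\theta(t)$, then the number of pieces is at most $(33d^2\rho\kappa)^d$.
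\end{lemma}

\begin{proof}
For disjoint $A,B\subset\K$, say that an open interval $U$ is of \emph{class} $(A,B)$ if, on $U$,
\[
z_k=0\text{ and }\dot y_k>0\text{ a.e.}\quad(k\in A),\qquad z_k>0\quad(k\in B).
\]
The interval $(0,T)$ is of class $(\emptyset,\emptyset)$. Let $U$ be of class $(A,B)$, and put $C=\K\setminus(A\cup B)$. We show that either $\dot\xi$ is constant on $U$, or finitely many points cut $U$ into intervals of classes with a smaller $C$. The lemma then follows by induction on $|C|$.

\emph{Step 1: the reduced velocity.} By (5b), (5c) and right-continuity, $\theta(U)$ lies in a translate of the linear space
\[
E=\{\eta;\ \eta_k=0\ (k\in B),\ \gamma_k(\eta)=0\ (k\in A)\}.
\]
Each $\eta\in E$ equals $\sum_{k\in C}\eta_k\Pi_Ae_k$. Define
\[
\omega_k(t)=\br{\Pi_Ae_k,\nabla\gamma(\theta(t))}\quad(k\in C),\qquad g=\inf_{t\in U}\|\omega(t)\|_\infty ,
\]
with $g=0$ if $C=\emptyset$.

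Suppose that $g=0$. Then some $\theta^*$ in the closure of $\theta(U)$ has $\nabla\gamma(\theta^*)$ orthogonal to $E$. By (5a),
\[
\gamma(\theta(t))=0=\gamma(\theta^*)+\br{\nabla\gamma(\theta^*),\theta(t)-\theta^*},\qquad t\in U.
\]
So the tangent plane of the convex function $\gamma$ at $\theta^*$ also touches it at $\theta(t)$. Hence $\nabla\gamma(\theta(t))=\nabla\gamma(\theta^*)$ on $U$, and we are done.

\emph{Step 2: cutting $U$.} Now let $g>0$. By (5d), $\omega$ has a finite variation $\Var_U\omega$ in $\|\cdot\|_\infty$. Cut $U$ each time the variation since the last cut reaches $g/(2d)$. We get at most $1+2d\Var_U\omega/g$ open intervals, and on each such interval $U'$,
\[
\|\omega(t)-\omega(s)\|_\infty<g/(2d),\qquad s,t\in U'.
\]
Fix $t_0\in U'$ and put $a=\|\omega(t_0)\|_\infty/(2d)\ge g/(2d)$. There are two cases.

Suppose first that $\omega_k(t_0)\le-a$ for some $k\in C$. Then $\omega_k<0$ on $U'$. For $h=\Pi_Ae_k$ we have $\gamma_k(h)\le1$, and $\gamma_\ell(h)\le0$ for $\ell\ne k$. Since $z_\ell=0$ for $\ell\in A$,
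\[
\dot z_k=\br{h,\dot z}=\omega_k+\sum_\ell\gamma_\ell(h)\dot y_\ell\le\omega_k+\dot y_k\qquad\text{a.e.\ on }U'.
\]
Thus $z_k$ decreases while it is positive, and $\dot y_k>0$ a.e.\ where it vanishes. So at most one point cuts $U'$ into intervals of classes $(A,B\cup\{k\})$ and $(A\cup\{k\},B)$.

Otherwise $\omega_\ell(t_0)>-a$ for all $\ell\in C$, and $\omega_k(t_0)=2da$ for some $k$. On $U'$ we then have $\omega_k>(2d-1)a$ and $\omega_\ell>-2a$. For $t\in U'$, put $A'=\{\ell\ne k;\ z_\ell(t)=0\}$ and $h=\Pi_{A'}e_k$. Then $h\in E$, $0\le h\le\one$, $h_k=1$ and $\gamma_k(h)\ge0$. For almost all $t$, we have $\dot z_\ell=0$ for $\ell\in A'$, and $\dot y_\ell=0$ for $\ell\notin A'\cup\{k\}$. Hence
\[
\dot z_k=\br{h,\dot z}=\sum_{\ell\in C}h_\ell\omega_\ell+\gamma_k(h)\dot y_k>(2d-1)a-2(d-1)a>0 .
\]
So $U'$ is of class $(A,B\cup\{k\})$. This proves the first claim.

\emph{Step 3: counting.} Assume the Hessian bounds and $g>0$. For $s,t\in U$ and $\Delta=\theta(t)-\theta(s)\in E$, condition (5a) and Taylor's formula give
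\[
0\ge\sum_{k\in C}\Delta_k\omega_k(s)+\frac\beta2|\Delta|^2,\qquad\text{so}\qquad|\Delta|\le\frac{2\sqrt d}\beta\|\omega(s)\|_\infty .
\]
Letting $\|\omega(s)\|_\infty\to g$, we see that $\theta(U)$ has diameter at most $4\sqrt d\,g/\beta$. By (5d), $\Var_U\theta\le8\rho\sqrt d\,g/\beta$. Since $|\Pi_Ae_k|\le\sqrt d$,
\[
\Var_U\omega\le\sqrt d\,\kappa\beta\Var_U\theta\le8d\rho\kappa g .
\]
Step 2 therefore produces at most $2(1+16d^2\rho\kappa)\le33d^2\rho\kappa$ intervals. The induction has at most $d$ levels.
\end{proof}

\subsection{Proofs of Theorem \ref{thr:main} and Corollary \ref{cor:super}}

If $\alpha_f<\infty$, the increments of $\xi$ over its linear pieces are the steps of an optimal path, by Lemmas~\ref{lem:exist} and~\ref{lem:finite}. After reducing this path, we obtain (a) from \eqref{eq:alpha} and Lemma~\ref{lem:dual}. If $\alpha_f=\infty$, the right side of \eqref{eq:main-f} is $-\infty$ by Lemma~\ref{lem:dual}.

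By Lemma~\ref{lem:geom}(b), both $\inf\{I_w(z);\ \br{c,z}\ge1\}$ and $\sup\{\alpha\ge0;\ \alpha c\in D_w\}$ equal the supremum of those $\alpha\ge0$ for which $\alpha\br{c,\cdot}\le I_w$. This gives (b).

Since $D_w$ is open and the minimum in (b) is attained, $c\in\bigcap_wD_w$ if and only if $\alpha_c>1$. By \eqref{eq:alpha}, this holds if and only if $sc\in\D$ for some $s>1$. Now $\D$ is convex, and it contains a neighborhood of the origin by Lemma~\ref{lem:ldp} and $I\ge\delta\|\cdot\|_1$. So the last condition means $c\in\D^{\rm o}$, which proves (c).

For the corollary, suppose that $\alpha\Pi_Ac\in\Gamma$ for all $A\ne\K$. Summing \eqref{eq:step}, we see that each reduced path costs at least $\alpha\br{c,z^n}$, so $\alpha_c\ge\alpha$. If $\alpha\Pi_Ac\notin\Gamma$ for some $A$, then separation and \eqref{eq:super} give a $u$ with
\[
\sigma(u)<\alpha\br{\Pi_Ac,u}\le\alpha\br{\Pi_Ac,\Phi(u)}\le\alpha\br{c,\Phi(u)}.
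\]
The path with the single step $u$ shows that $\alpha_c<\alpha$. \qed

\subsection{Proof of Theorem \ref{thr:length}}

We first show that there is an optimal path with at most $N$ steps whenever $\alpha_f<\infty$. Under (3b) this follows from Lemma~\ref{lem:finite}, because extremals take values in the convex set $\Gamma$.

Assume (3a), and let $n$ be the least number of steps of an optimal path. Every optimal path with $n$ steps is reduced and has the following two properties.
\begin{itemize}
\item[(i)] $y^i\ne0$ for $i<n$. Otherwise we could replace the steps $u^i,u^{i+1}$ by their sum, since $\sigma$ is subadditive.
\item[(ii)] No two of $z^1,\dots,z^n$ lie on the same ray. Indeed, let $z^j=sz^i$ with $i<j$ and $s>0$, and let $c_i$ be the cost of the first $i$ steps. The first $j$ steps divided by $s$ also lead to $z^i$, so optimality gives $c_i\le c_j/s$. We could then replace the first $j$ steps by the first $i$ steps multiplied by $s$.
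\end{itemize}
Fix one such path, with steps $u^i$ and type $(A_1,\dots,A_n)$, and fix its end point $z^n$. Consider the linear program
\[
\text{minimize }\sum_is_i\sigma(u^i)\quad\text{subject to}\quad z^i=z^{i-1}+s_iu^i+Ry^i,\quad i=1,\dots,n.
\]
Its variables are nonnegative. They are the $s_i$, the $y^i_k$ with $k\in A_i$, and the $z^i_k$ with $k\notin A_i$ and $i<n$. The other entries of $y^i$ and $z^i$ are zero. Each feasible point is a path to $z^n$, so the minimum is $\alpha_f$. There are $dn$ equations, so some minimizer has at most $dn$ nonzero variables. This minimizer is again an optimal path with $n$ steps. In particular all $s_i>0$, and
\[
n+\sum_{i<n}\big(|\supp y^i|+|\supp z^i|\big)\le dn .
\]
By (i), each summand is at least $2$. For $d=2$ this gives $n\le2$. For $d=3$, a summand is at least $3$ unless $z^i$ lies on a coordinate axis, and by (ii) this happens at most three times. Hence $n+3(n-1)-3\le3n$, that is, $n\le6$.

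The proof of Theorem~\ref{thr:main} now applies with $|w|\le N$. It remains to show that $I^N\equiv\min_{|w|\le N}I_w$ equals $I$. The function $I^N$ is lower semicontinuous and homogeneous, and $I^N\ge I$. Let $|c|=1$ and $I(c)<\infty$, and put
\[
f_r(z)=\br{c,z}-r\,|z-\br{c,z}c|,\qquad r>0.
\]
Since $f_r(c)=1$, we have $\alpha_{f_r}\le I(c)$. So there are points $z_r$ with $f_r(z_r)=1$ and $I^N(z_r)\le I(c)$. They are bounded, and every limit point as $r\to\infty$ is $sc$ for some $s\ge1$. Hence $I^N(c)\le I(c)$. \qed

\begin{remark}
Suppose only that the $v(j)$ do not lie in one affine hyperplane. If $c\in[-M,M]^d\setminus\D^{\rm o}$, then $\alpha_c\le1$, so the extremal of Lemma~\ref{lem:exist} stays in this cube. Hence $\D^{\rm o}$ and $\bigcap_{|w|\le N}D_w$ agree on the cube, where $N$ is as in (3b) with $\kappa$ computed over the cube.
\end{remark}

\section{Examples and the proofs of Theorems \ref{thr:spiral} and \ref{thr:counter}}\label{sec:examples}

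\subsection{Proof of Theorem \ref{thr:spiral}}

The vectors $v(j)$ can be prescribed freely: take $\lambda(j)>0$ with $\lambda(j)>v(j)$, and put $\mu(j)=R^{-1}(\lambda(j)-v(j))$.

(a) Let the nonzero entries of $P$ be $p_{12}=p_{21}=\frac12$ and $p_{34}=p_{43}=\frac14$. Let $m=3$, $q_{13}=q_{23}=1$, $q_{31}=q_{32}=\eta\in(0,\frac12)$ and $q_{12}=q_{21}=0$. Choose
\[
R^{-1}v(1)=(1,0,1,0),\quad R^{-1}v(2)=(0,1,0,1),\quad R^{-1}v(3)=(-2,-2,-1,-1).
\]
Since $\pi$ is proportional to $(\eta,\eta,1)$, condition (2b) holds.

Write $R^{-1}z=(a_1,a_2,b_1,b_2)$, and let $\{i,j\}=\{1,2\}$. A step of finite cost has the form $t_1v(1)+t_2v(2)+t_3v(3)$ with $t_1,t_2,t_3\ge0$. Put $\tilde a_i=a_i+t_i-2t_3$ and $\tilde b_i=b_i+t_i-t_3$. By the minimality of $y(u)$, the step leads from $(a,b)$ to
\[
a_i'=\max(\tilde a_i,\tfrac12\tilde a_j,0),\qquad b_i'=\max(\tilde b_i,\tfrac14\tilde b_j,0).
\]
Let $s_0=0$ and $s_{n+1}=(2+s_n)/8$. This sequence increases strictly to $2/7$, and we have the identity
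\begin{equation}\label{eq:identity}
\tfrac12(b_j+s_nb_i)=b_i+s_{n+1}b_j-(1-\tfrac12s_n)(b_i-\tfrac14b_j).
\end{equation}

We claim that, after $n$ steps of finite cost,
\begin{equation}\label{eq:invariant}
a_i\le b_i+s_nb_j,\qquad i=1,2.
\end{equation}
This is clear for $n=0$. If it holds for $n$, then $\tilde a_i\le\tilde b_i+s_n\tilde b_j\le b_i'+s_nb_j'$, because $s_n\le1$. Since $b_i'\ge\frac14b_j'$, \eqref{eq:identity} then gives $\frac12\tilde a_j\le b_i'+s_{n+1}b_j'$. As $b'\ge0$, the claim holds for $n+1$.

Next consider the spiral path whose $n$-th step is $\tau_nv(i)$, where $i$ alternates between $1$ and $2$, $\tau_1=1$, and $\tau_n=4^{n-1}-4^{n-3}$ for $n\ge2$. Its cost is at most the sum of the $\tau_n$. If the $n$-th step uses $v(i)$, then after this step
\begin{equation}\label{eq:spiral}
b_i=4^{n-1},\qquad b_j=4^{n-2},\qquad a_j\ge b_j+s_nb_i .
\end{equation}
For $n=1$, the last inequality reads $\frac12\ge\frac14+\frac14$. The next step adds $\tau_{n+1}$ to both $a_j$ and $b_j$, and leaves $b_i'=b_i=\frac14b_j'$. Hence $a_i'\ge\frac12a_j'\ge\frac12(b_j'+s_nb_i')=b_i'+s_{n+1}b_j'$ by \eqref{eq:identity}. This proves \eqref{eq:spiral}.

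Let $F_n(z)=a_1-b_1-s_nb_2$, which is a linear function $\br{c,z}$. By \eqref{eq:invariant}, $F_n\le0$ at the end of every path of finite cost with at most $n$ steps. So $\alpha c\in D_w$ for all $\alpha\ge0$ and $|w|\le n$. But $F_n>0$ at the end of the spiral with $n+1$ steps whose last step uses $v(2)$. Thus $\alpha_c<\infty$, which proves (a).

(b) Add a fifth station with $p_{35}=p_{45}=\frac34$. Let the fifth entries of $R^{-1}v(1)$, $R^{-1}v(2)$ and $R^{-1}v(3)$ be $\frac32$, $\frac32$ and $-\frac32$. Condition (2b) still holds, and the dynamics of $(a,b)$ are unchanged. Write the fifth entry of $R^{-1}z$ as $\frac32r$. Then $z_5=\frac34(2r-b_1-b_2)$, and a step leads to
\[
r'=\max\big(r+t_1+t_2-t_3,\ \tfrac12(b_1'+b_2')\big).
\]
By induction, $\max(b_1,b_2)\le r$ and $r'=(r+t_1+t_2-t_3)^+$ along every path of finite cost.

Define $\theta$ by $\br{\theta,z}=(1-2\eta)r$. The matrix $Q+{\rm diag}(\br{\theta,v(j)})$ annihilates the positive vector $(1,1,2\eta)$, so $\gamma(\theta)=0$. Therefore a step costs at least $(1-2\eta)(t_1+t_2-t_3)^+$, and a path costs at least $(1-2\eta)r$, with $r$ taken at its end point. Now define $c$ by
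\[
\br{c,z}=F_n(z)+2r=a_1+(1-s_n)b_2+\tfrac43z_5 .
\]
Since $R^{-1}\ge0$, we have $c\ge0$. By \eqref{eq:invariant}, every word of length at most $n$ gives a value of at least $(1-2\eta)/2$ in \eqref{eq:main-c}. The spiral with $n+1$ steps costs at most $r$, so $\alpha_c\le r/(2r+F_n(z))$ at its end point $z$. This bound is less than $\frac12$ and does not depend on $\eta$. Taking $\eta$ small proves (b). \qed

\subsection{Proof of Theorem \ref{thr:counter}}

Here $v(1)=(1,-2,\frac12)$ and $v(2)=(-2,1,\frac12)$. Thus $\bar v=\frac12(-1,-1,1)$ and $R^{-1}\bar v=-\frac12\one<0$. With $s_j=\br{\theta,v(j)}$,
\[
\Gamma=\{\theta;\ s_1,s_2<1,\ (1-s_1)(1-s_2)\ge1\},\qquad\sigma(t_1v(1)+t_2v(2))=(\sqrt{t_1}-\sqrt{t_2})^2
\]
for $t_1,t_2\ge0$. Put $\alpha=3-\frac43\sqrt2$.

The step $4v(1)+v(2)$ costs $1$ and leads from $0$ to $(2,0,0)$. The further step $\frac23v(1)+\frac43v(2)=(-2,0,1)$ costs $\alpha-1$ and leads to $e_3$. Hence $\alpha_{e_3}\le\alpha$. By Theorem~\ref{thr:main}(c), Lemma~\ref{lem:dual} and symmetry, these paths also show that
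\begin{equation}\label{eq:box}
\overline\D\subset\{\theta;\ \theta_1\le\tfrac12,\ \theta_2\le\tfrac12,\ \theta_3\le\alpha\}.
\end{equation}

For the opposite inequality, take a reduced path of finite cost with $z^n_3\ge1$, and let $i\ge0$ be the last index with $z^i_3=0$. If $i\ge1$, then $u^i_3>0$, so $y^i_1+y^i_2>0$, and one of $z^i_1,z^i_2$ vanishes. By symmetry we may assume that $z^i=(x,0,0)$. The vector $e_1$ is superharmonic, $\Pi_Ae_1\in\{e_1,0\}$, and $\frac12e_1\in\Gamma$. So the first $i$ steps cost at least $x/2$, by \eqref{eq:step}. Let
\[
\theta^*=\big(\tfrac12,\ \tfrac12+\tfrac16\sqrt2,\ \alpha\big).
\]
For this vector, $1-s_1=\sqrt2$ and $1-s_2=1/\sqrt2$, so $\theta^*\in\Gamma$. Also $\gamma_k(\theta^*)=\theta^*_k-\alpha<0$ for $k=1,2$. For $j>i$ we have $y^j_3=0$, and hence $\br{\theta^*,z^j-z^{j-1}}\le\sigma(u^j)$. The total cost is thus at least $\br{\theta^*,z^n}\ge\alpha$. This proves $\alpha_{e_3}=\alpha$.

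Now take a solution of \eqref{eq:fixed2} with $D\subset\overline\D$. The sets $E_k$ are open, so $E_k\subset D_k=\low{D_k}$. If $\theta$ satisfies the conditions in \eqref{eq:fixed2} for some $A$, it follows that $\theta_{-\ell}\in D_\ell$ for all $\ell$, and so $\theta\in D$. By \eqref{eq:box}, we get $D_3\subset\{\theta_1\le\frac12,\ \theta_2\le\frac12\}$.

Let $\theta\in D$ with $\theta_3>0$. Since $\theta_{-1}\in D_1$, there are $A\ni1$ and $\theta'\in\Gamma^-_A$ with $\theta'_3>\theta_3$ and $\theta'_{-\ell}\in D_\ell$ for $\ell\notin A$. As $\gamma_3(\theta')=\theta'_3>0$, we have $3\notin A$, so $\theta'_{-3}\in D_3$. Finally, $\br{\theta',\bar v}\le\gamma(\theta')<0$ gives $\theta'_3<\theta'_1+\theta'_2\le1$. Hence $\theta_3\le1$.

For \eqref{eq:fixed1}, note that $t(2,2,3)\in\Gamma^-_{\{1,2\}}$ for all $t>0$, so $\low{\Gamma^-_{\{1,2\}}}=\R^3$. Every solution satisfies $D_3=\low{D_3}$. If $\theta\in D$, then the choice $A=\{1,2\}$ shows that $(\theta_1,\theta_2,t)\in D$ for all real $t$. By \eqref{eq:box}, $D\not\subset\overline\D$. \qed

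\begin{remark}
The proof shows that a path of finite cost meets the face $z_3=0$ only on the two axes. By Theorem~\ref{thr:length}, $I(1,1,0)=\infty$, while $\sup_{\theta\in\D}(\theta_1+\theta_2)\le1$ by \eqref{eq:box}. So the bound of \cite[Theorem 3.1(b)]{Miya} is not the decay rate, even if $\D$ itself is used in it. This answers question (iii) in Section 7 of \cite{Miya} in the negative. It also explains the failure of the conjecture: a boundary domain records only the convex envelope of $I$ on its face.
\end{remark}

\section{Proofs of lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:geom}}\label{sec:pf-geom}

(a) For $A\ne\K$, the vector $h=\Pi_A\one$ is nonzero and superharmonic. So $\br{h,\bar v}=\br{R\tr h,R^{-1}\bar v}<0$ by (2b). Hence there are $\delta,\varepsilon>0$, common to all $A$, such that $\gamma\le-\varepsilon$ on the ball of radius $\varepsilon$ around $\delta h$. Restricting the supremum that defines $L$ to this ball gives \eqref{eq:drift}.

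(b) Openness and convexity are clear from \eqref{eq:Dw}. For small $\eta>0$, the vector $g^A=\delta\Pi_A\one-\eta(\Id-P)^{-1}\one$ lies in $\Gamma^-_A$ and is positive off $A$. The same is true of $sg^A$ for $0<s\le1$. Taking $\theta^i=s^ig^{A_i}$ with $s$ small shows that $0\in D_w$.

(c) Let $Q^\theta$ be the twisted rate matrix of \cite[Section 5.1]{Miya}. It is irreducible, and its function $\gamma$ is $\gamma(\theta+\cdot)-\gamma(\theta)$. So $\br{u,\nabla^2\gamma(\theta)u}$ is the asymptotic variance of $\br{u,V(t)}$ under $Q^\theta$. This variance equals $\sum_{i,j}\pi^\theta(i)q^\theta_{ij}(\phi_j-\phi_i)^2$, where $\pi^\theta$ is stationary for $Q^\theta$ and $\phi$ solves the Poisson equation for $\br{u,v(\cdot)}$. It vanishes only if $\phi$ is constant, and then $\br{u,v(j)}$ does not depend on $j$. \qed

\subsection{Proof of Lemma \ref{lem:dual}}\label{sec:pf-dual}

By Lemma~\ref{lem:geom}(b), the constraints \eqref{eq:Dw} are strictly feasible. So $I_w(z)$ is the supremum of $\br{\theta^{n+1},z}$ over $\theta^1,\dots,\theta^n\in\Gamma$ and $\theta^{n+1}\in\R^d$, subject to
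\[
\gamma_k(\theta^i)\le0\quad(k\in A_i),\qquad\theta^{i+1}_k\le\theta^i_k\quad(k\notin A_i).
\]
Attach multipliers $y^i_k\ge0$ and $z^i_k\ge0$ to these two families of constraints. Set the other entries of $y^i$ and $z^i$ to zero, and let $z^0=0$. The Lagrangian is
\[
\br{\theta^{n+1},z-z^n}+\sum_{i=1}^n\br{\theta^i,z^i-z^{i-1}-Ry^i}.
\]
Its supremum is infinite unless $z^n=z$. In that case it is the cost of the path of type $w$ with steps $u^i=z^i-z^{i-1}-Ry^i$. Weak duality settles the case $I_w(z)=\infty$. Otherwise Slater's condition gives strong duality with an attained dual minimum \cite[Theorem 28.2]{Rock}. \qed

\subsection{Proof of Lemma \ref{lem:ldp}}\label{sec:pf-ldp}

We use the standard sample path principle for $V$ (see, e.g., \cite{DZ}). For any $T$ and any law of $J(0)$, the process $V^x(t)=V(xt)/x$ satisfies the large deviation principle in $C([0,T])$ with speed $x$. Its good rate function is $\int_0^TL(\dot\xi)\,dt$ for absolutely continuous $\xi$ with $\xi(0)=0$, and is infinite otherwise.

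\emph{An exponential bound.} We use a comparison with one-dimensional reflections, as in \cite{KW}. Choose $\tilde v>\bar v$ with $R^{-1}\tilde v<0$, and put $X(t)=V(t)-t\tilde v$. Let $\tilde Z=Z(0)+X+\tilde Y$ be the coordinatewise reflection, that is,
\[
\tilde Z_k(t)=\max\Big\{Z_k(0)+X_k(t),\ \sup_{s\le t}\big(X_k(t)-X_k(s)\big)\Big\}.
\]
The function $R^{-1}(\tilde Y(t)-t\tilde v)$ is nondecreasing, so it dominates $Y$ by minimality. Hence $Z(t)\le R^{-1}Z(t)\le R^{-1}\tilde Z(t)$.

The first term in the maximum tends to $-\infty$. For small $\eta>0$ we have $\gamma(\eta e_k)<\eta\tilde v_k$, so $\E e^{\eta(X_k(t)-X_k(s))}$ decays exponentially in $t-s$. Since $X$ is Lipschitz, summing over integer values of $t-s$ bounds the exponential moment of order $\eta$ of the second term, uniformly in $t$. Letting $t\to\infty$ under stationarity, we get a constant $C$ such that
\begin{equation}\label{eq:tight}
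\Prob(\|Z\|_1>x)\le Ce^{-\eta x/\rho},\qquad x\ge0.
\end{equation}

\emph{Lower bound.} Take a reduced path of finite cost ending at $z$, with durations $t_i$, and let $T=\sum_it_i$. Let $\xi$ be the polygon which moves by $u^i$ in time $t_i$. Its rate equals the cost of the path, and its reflection ends at $z$. Choose $M$ and $j$ such that $\{|Z(0)|\le M,\ J(0)=j\}$ has positive probability. On this event, $Z(xT)/x$ is close to $z$ when $x$ is large and $V^x$ is close to $\xi$. By stationarity and the Markov property,
\[
\liminf_{x\to\infty}\frac1x\log\Prob(Z/x\in O)\ge-I_*(z)
\]
for every open $O\ni z$. This is trivial for $z=0$, and $\inf_OI_*=\inf_OI$.

\emph{Upper bound.} Let $F$ be closed. Let $\mathcal C$ be the set of inputs $\xi$ on $[0,T]$ whose reflection $z(\cdot)$ from some initial point with $\|z(0)\|_1\le M$ ends in $F$. The set $\mathcal C$ is closed, and
\[
\Prob(Z/x\in F)\le\Prob(\|Z\|_1>Mx)+\Prob(V^x\in\mathcal C).
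\]
Let $\xi\in\mathcal C$ have finite rate. If $z(t_0)=0$ for some $t_0$, interpolate $\xi$ linearly on finer and finer partitions of $[t_0,T]$. This gives paths whose end points tend to $z(T)$, and whose costs are at most the rate of $\xi$ by Jensen's inequality. So this rate is at least $\inf_FI$.

Otherwise $A(t)=\{k;\ z_k(t)=0\}\ne\K$ for all $t$. For almost all $t$, we have $\dot z_k=0$ on $A(t)$ and $\dot y_k=0$ off $A(t)$. Hence $\br{\one,\dot z}=\br{\Pi_{A(t)}\one,\dot\xi}$, and the rate is at least $\varepsilon T-\delta M$ by \eqref{eq:drift}. Using \eqref{eq:tight}, we let $T\to\infty$ and then $M\to\infty$ to obtain the upper bound. The function $I$ is good because $I\ge\delta\|\cdot\|_1$. \qed

\subsection{Proof of Lemma \ref{lem:exist}}\label{sec:pf-ext}

\emph{Step 1: finite problems.} Let $\alpha^{(n)}$ be the infimum of the costs of the paths which have at most $n$ steps and end in $\{f\ge1\}$. Then $\alpha^{(n)}\downarrow\alpha_f$. Fix $n$ with $\alpha^{(n)}<\infty$. By \eqref{eq:coercive} and the lower semicontinuity of $\sigma$, the infimum is attained by a reduced path with steps $u=(u^1,\dots,u^r)$, where $r\le n$ and $f(z^r)=1$. By homogeneity, $u$ minimizes
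\begin{equation}\label{eq:objective}
\sum_{i=1}^r\sigma(u^i)-\alpha^{(n)}f(z^r)
\end{equation}
over all paths with $r$ steps.

\emph{Step 2: multipliers.} Let $\Phi_\eta$ and $f_\eta$ be the convolutions of $\Phi$ and $f$ with a smooth probability density supported in the ball of radius $\eta$. Using them in \eqref{eq:objective} changes the second term by $O(\eta)$, uniformly in the steps. Add the squared distance to $u$. The resulting function has a minimizer $u_\eta$, and $u_\eta\to u$ as $\eta\to0$. Along the corresponding smoothed path, define
\[
\theta^{r+1}_\eta=\alpha^{(n)}\nabla f_\eta(z^r_\eta),\qquad\theta^i_\eta=D\Phi_\eta(z^{i-1}_\eta+u^i_\eta)\tr\,\theta^{i+1}_\eta .
\]
The first order condition is $\theta^i_\eta-2(u^i_\eta-u^i)\in\partial\sigma(u^i_\eta)$.

By \eqref{eq:Phi} and continuity, almost everywhere near $z^{i-1}+u^i$ we have $D\Phi\tr=\Pi_A$ for some $A$ with $\supp y^i\subset A\subset A_i$. For small $\eta$, the matrix $D\Phi_\eta\tr$ above is an average of these $\Pi_A$. Passing to a subsequential limit, we obtain $\theta^1,\dots,\theta^{r+1}$ with
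\begin{equation}\label{eq:adjoint}
\theta^i\in\partial\sigma(u^i),\qquad\theta^i\in{\rm conv}\{\Pi_A\theta^{i+1};\ \supp y^i\subset A\subset A_i\},\qquad i\le r.
\end{equation}
Since the $\Pi_A$ are substochastic, $\|\theta^i\|_\infty\le\|\theta^{r+1}\|_\infty\le\alpha^{(n)}\ell_f$.

The first relation in \eqref{eq:adjoint} says that $\theta^i$ maximizes $\br{\cdot,u^i}$ over $\Gamma$. As $u^i\ne0$, we get $\gamma(\theta^i)=0$ and $u^i=t_i\nabla\gamma(\theta^i)$ for some $t_i>0$, which is a duration of $u^i$. The second relation gives $\theta^i_k=\theta^{i+1}_k$ if $z^i_k>0$, and $\gamma_k(\theta^i)=0$ if $y^i_k>0$. Let $\theta^{(n)}(\cdot)$ be the right-continuous step function which takes the values $\theta^1,\dots,\theta^r$ for the times $t_1,\dots,t_r$. It satisfies (5a)--(5c) on $[0,T_n)$, where $T_n=\sum_it_i$, and $T_n\le\alpha^{(n)}/\varepsilon$ by \eqref{eq:coercive}.

\emph{Step 3: variation.} Write ${\rm abs}(\theta)$ for the vector with entries $|\theta_k|$, and define the norm
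\[
\|\theta\|_*=\br{\one,(\Id-P)^{-1}{\rm abs}((\Id-P)\theta)}\le2\rho\|\theta\|_\infty .
\]
Let $\theta'=\Pi_A\theta$ and $\Delta=\theta-\theta'$. Then $\Delta_k+\gamma_k(\theta')=\gamma_k(\theta)+(P\Delta)_k$, and for each $k$ one of the two terms on the left is zero. Therefore
\[
(\Id-P)\,{\rm abs}(\Delta)+{\rm abs}((\Id-P)\theta')\le{\rm abs}((\Id-P)\theta).
\]
Multiplying by $(\Id-P)^{-1}\ge0$ and summing the entries, we obtain
\[
\|\theta-\theta'\|_1+\|\theta'\|_*\le\|\theta\|_* .
\]
The left side is convex in $\theta'$. By \eqref{eq:adjoint}, the inequality thus holds for $\theta=\theta^{i+1}$ and $\theta'=\theta^i$. Summing over $i$ gives, for $a<b$,
\[
\sum_{i=a}^{b-1}\|\theta^{i+1}-\theta^i\|_1\le\|\theta^b\|_*-\|\theta^a\|_*\le2\rho\|\theta^b-\theta^a\|_\infty .
\]
This is (5d), so $\theta^{(n)}(\cdot)$ is an extremal.

\emph{Step 4: the limit.} The functions $\theta^{(n)}$ and their variations are uniformly bounded. Extend each by its last value. By Helly's theorem, along a subsequence $T_n\to T<\infty$ and $\theta^{(n)}\to\theta$ pointwise. The corresponding $\xi^{(n)}$, $z^{(n)}$ and $y^{(n)}$ are uniformly Lipschitz and converge uniformly on bounded intervals to $\xi$, $z$ and $y$. Thus $f(z(T))=1$, which forces $T>0$.

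Conditions (5a) and (5d) pass to the limit, the latter by the lower semicontinuity of the variation. If $z_k>0$ on a compact subinterval of $(0,T)$, then $z_k^{(n)}>0$ there for large $n$, and this gives (5b). In the identity $\int_0^{T'}|\gamma_k(\theta^{(n)})|\,\dot y^{(n)}_k\,dt=0$, with $T'<T$, the first factor converges boundedly, and the second is bounded and converges weakly. This gives (5c). Replacing $\theta$ by its right-continuous version preserves all these properties. Finally, by bounded convergence,
\[
\int_0^T\sigma(\dot\xi)\,dt=\int_0^T\br{\theta,\nabla\gamma(\theta)}\,dt=\lim_{n\to\infty}\alpha^{(n)}=\alpha_f .\qquad\qed
\]

\section{Concluding remarks}\label{sec:concluding}

The deterministic arguments for Theorems~\ref{thr:main} and~\ref{thr:length} use only that $\gamma$ is convex and twice continuously differentiable, with $\gamma(0)=0$ and $R^{-1}\nabla\gamma(0)<0$, together with the Hessian bounds in case (3b). They therefore apply to the variational problem of a stable SRBM with reflection matrix $\Id-P\tr$ and nonsingular covariance matrix. Its value is $\min_{|w|\le N}I_w$, where $N=6$ for $d=3$. For general $d$, $N$ is as in (3b), with $\kappa$ the condition number of the covariance matrix.

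The following questions are not settled here.
\begin{itemize}
\item[(i)] What is the best value of $N$ for $d=3$? We do not claim that $6$, or the bound in (3b), is optimal.
\item[(ii)] Theorem~\ref{thr:spiral} shows that the analogue for an MMFN of the conjecture in \cite{Puh26} on the number of segments is false. Our examples use dependence between the stations, so they do not decide that conjecture for generalized Jackson networks.
\item[(iii)] Our results are logarithmic. Can the prefactor of the tail be read from the optimal word?
\end{itemize}

\end{document}
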